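\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Nz}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Tz}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[Invariant Cartan subalgebras and the UCT]
{Invariant Cartan subalgebras and the UCT: a~direct~construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
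\subjclass[2020]{Primary 46L05, 46L40; Secondary 46L80, 19K35}

\begin{document}

\begin{abstract}
Barlak and Li proved that an outer approximately representable action of a
finite cyclic group on a unital UCT Kirchberg algebra, subject to a
UHF-absorption condition, preserves a Cartan subalgebra exactly when its
crossed product satisfies the UCT. They also showed that the action then comes
from a homogeneous inverse semigroup of partial isometries.

We give a shorter proof. The dual action is modelled on the product of two
explicit groupoids, one built from a pair of integer matrices and the other a
tail equivalence relation. The original action lives on the quotient of this
product by the dual group. The argument needs no twists and no theorem on
inductive limits of Cartan pairs, and it works for all finite abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a theorem of Barlak and Li \cite{BL2} which
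expresses the UCT for certain crossed products through Cartan subalgebras. Our
aim is to simplify its proof.

Following Rosenberg and Schochet \cite{RS}, one says that a separable
C*-algebra $A$ satisfies the universal coefficient theorem (UCT) if there is a
natural exact sequence
\[
0\to\Ext(K_*(A),K_{*+1}(B))\to KK(A,B)\to\Hom(K_*(A),K_*(B))\to0
\]
for all separable $B$. The UCT problem is to decide whether nuclearity of $A$
suffices for this. It matters for classification, because the UCT is what
turns the Kirchberg--Phillips theorem \cite{Kir,Ph} into a statement about
$K$-groups.

Cartan subalgebras enter through Renault's description of Cartan pairs by
twisted \'etale groupoids \cite{Re2}. Using this and the work of Tu \cite{Tu},
Barlak and Li showed in \cite{BL1} that a nuclear crossed product satisfies
the UCT whenever the action preserves a Cartan subalgebra. They obtained a
converse there for a class of $\Zz_2$-actions on $\cO_2$. The main theorem of
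the sequel \cite{BL2} is a much more general converse, which we prove in the
following form.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite abelian group of order $n$, and let
$\alpha:\Gamma\acts A$ be an outer approximately representable action on a
unital Kirchberg algebra. Suppose that $K_*(A\rtimes_\alpha\Gamma)$ is
uniquely $n$-divisible, as is the case if $A\rtimes_\alpha\Gamma$ absorbs
$M_{n^\infty}$. The following are equivalent.
\begin{itemize}
\item[(i)] $A\rtimes_\alpha\Gamma$ satisfies the UCT.
\item[(ii)] $A$ contains an inverse semigroup $\cS$ of partial isometries,
with idempotent semilattice $E$, whose inclusion induces an isomorphism
$C^*_{tight}(\cS)\cong A$, and such that
\begin{itemize}
\item[(1)] $\cS$ is $\alpha$-homogeneous;
\item[(2)] $C^*(E)$ has Cantor spectrum and is a Cartan subalgebra of both
$A$ and $A^\alpha$;
\item[(3)] there are unitary representations $w_k:\Gamma\to C^*(E)$ with
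$\Ad w_k(g)\to\alpha_g$ pointwise in norm for every $g\in\Gamma$.
\end{itemize}
\item[(iii)] Some Cartan subalgebra of $A$ is globally $\alpha$-invariant.
\end{itemize}
\end{theorem}

Homogeneity means that each $\alpha_g$ maps each element of $\cS$ to a scalar
multiple of itself, and $C^*(E)$ is the subalgebra of $A$ generated by $E$.
Taking $\Gamma=\Zz_n$ gives \cite[Theorem~1.2]{BL2}. The same construction
proves \cite[Theorem~1.3]{BL2}, without the assumption made there that all
Sylow subgroups are cyclic.

\begin{theorem}\label{thm:rokhlin}
Let $\Lambda$ be a finite group of order $n$, and let $\gamma:\Lambda\acts B$
be a Rokhlin action on a unital UCT Kirchberg algebra which absorbs
$M_{n^\infty}$. Then $B$ contains a $\gamma$-invariant inverse semigroup $\cS$
of partial isometries whose inclusion induces $C^*_{tight}(\cS)\cong B$, and
for which $C^*(E)$ is a $\gamma$-invariant Cartan subalgebra with Cantor
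spectrum.
\end{theorem}

The reformulation of the UCT problem in \cite[Theorem~1.4]{BL2} follows as it
does there; see Corollary~\ref{cor:uct}.

The substance of Theorem~\ref{thm:main} is the implication
(i)$\Rightarrow$(ii). The implication (iii)$\Rightarrow$(i) is the result of
\cite{BL1} mentioned above, and we quote it, as \cite{BL2} does. We also keep
the strategy of \cite{BL2}: build a groupoid model for the dual action, which
has the Rokhlin property, and recognise it by classification. In \cite{BL2},
the action on $K$-theory is first realised by combining Katsura's theory of
permutation presentations \cite{Ka2} with Spielberg's hybrid graphs
\cite{Sp1,Sp2}. The result is fed into an inductive limit construction of
Barlak and Szab\'o \cite{BS}. A general theorem on inductive limits of twisted
groupoids is then proved, and applied to the limit and to its crossed product.
Finally, Takai duality and a cut-down by a suitable projection lead back to
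$\alpha$. The inductive limit theorem has other important uses \cite{Li}, and
we do not reprove it. Three observations let us avoid all of these steps.

First, the divisibility hypothesis makes the $K$-groups modules over
$\Zz[\frac1n]$. They therefore have equivariant free resolutions of length
one, by averaging. This gives two integer matrices, and one groupoid built
from them realises both $K$-groups. Second, multiplying this groupoid by a
tail equivalence relation makes the action Rokhlin and leaves the modules
unchanged. The Rokhlin projections are then coordinate functions on the unit
space. Third, the model can be arranged so that the averaging projection of
$A\rtimes_\alpha\Gamma$ is the characteristic function of a fundamental
domain. Then $A$ is the C*-algebra of the quotient groupoid, $\alpha$ is given
by a cocycle, and (1)--(3) can be read off.

The building blocks are not new. The C*-algebras in
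Section~\ref{sec:matrices} are Katsura's algebras $\cO_{A,B}$ \cite{Ka3}, and
our block matrices are those of \cite[Lemma~3.1]{Ka3}, modified to have equal
supports. The groupoids are those of Exel and Pardo \cite{EP}, extended to
infinite graphs in \cite{EPS}. Equal supports make the properties we need easy
to check, so we prove them directly. Tensoring with the product type action on
$M_{n^\infty}$ is a standard source of Rokhlin actions; see \cite{Iz1} and
\cite[Section~3]{PV}. Lemma~\ref{lem:class} is a case of Izumi's
classification in \cite{Iz2}. What we contribute is the way these pieces are
combined. We know of no proof of the Barlak--Li theorem other than the
original one.

Section~\ref{sec:prelim} states the general results we use.
Section~\ref{sec:matrices} constructs the groupoid attached to two matrices,
and Section~\ref{sec:inv} contains the proofs of the theorems.

\section{Preliminaries}\label{sec:prelim}

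Groupoids are second countable, locally compact, Hausdorff and \'etale, with
range and source maps $r$ and $s$. A groupoid is \emph{ample} if its compact
open bisections form a basis. A Kirchberg algebra is a separable, nuclear,
simple, purely infinite C*-algebra. We write $\Nz=\{0,1,2,\dots\}$.

\subsection{From ample groupoids to inverse semigroups}

A \emph{Cartan subalgebra} is a maximal abelian subalgebra which contains an
approximate unit, is the range of a faithful conditional expectation, and
whose normalisers generate the ambient algebra. A groupoid is
\emph{topologically principal} if the units with trivial isotropy are dense.
We use three standard facts.
\begin{itemize}
\item[(G1)] If $G$ is topologically principal, then $C_0(G^{(0)})$ is a Cartan
subalgebra of $C^*_r(G)$ \cite[Theorem~5.2]{Re2}.
\item[(G2)] Let $G$ be topologically principal and minimal. Suppose that every
non-empty open subset of $G^{(0)}$ contains a compact open set which some open
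bisection maps onto a proper subset of itself. Then $C^*_r(G)$ is simple
\cite[Proposition~II.4.6]{Re1} and purely infinite
\cite[Proposition~2.4]{AD}.
\item[(G3)] If $C^*_r(G)$ is nuclear, then $C^*(G)=C^*_r(G)$
\cite[Corollary~5.6.17 and Theorem~5.6.18]{BO}.
\end{itemize}
For a countable inverse semigroup $\cS$ with zero, $C^*_{tight}(\cS)$ is the
universal C*-algebra for tight representations of $\cS$. By
\cite[Theorem~13.3]{Ex1}, it is canonically the full C*-algebra of the
\emph{tight groupoid}, that is, the groupoid of germs for the action of $\cS$
on the tight characters of $E$. The next lemma is an instance of Exel's
reconstruction theorem \cite{Ex2}.

\begin{lemma}\label{lem:tight}
Let $G$ be an ample groupoid with compact unit space and with $C^*_r(G)$
nuclear. Let $c$ be a continuous homomorphism from $G$ to a finite group. Let
$\cS$ consist of the functions $1_W$, where $W$ is a compact open bisection,
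possibly empty, on which $c$ is constant. Then $\cS$ is an inverse semigroup
of partial isometries with dense span in $C^*_r(G)$, we have
$C^*(E)=C(G^{(0)})$, and the inclusion induces
$C^*_{tight}(\cS)\cong C^*_r(G)$.
\end{lemma}

\begin{proof}
The sets $W$ are closed under products and inverses, and every compact open
bisection is a finite disjoint union of them. So $\cS$ is an inverse semigroup
with dense span. Its semilattice $E$ is the Boolean algebra of clopen subsets
of $G^{(0)}$. The tight characters of a Boolean algebra are its Boolean
characters, so here they are the points of $G^{(0)}$. The functions $1_W$ and
$1_{W'}$ have the same germ at $z$ exactly when $W$ and $W'$ contain the same
arrow with source $z$. As the sets $W$ form a basis of $G$, the tight groupoid
of $\cS$ is $G$. Now use (G3).
\end{proof}

\begin{lemma}\label{lem:quotient}
Let a finite group $\Lambda$ act on an ample groupoid $L$, freely on
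$L^{(0)}$, and let $q:L\to G=L/\Lambda$ be the map onto the quotient groupoid.
Then $h\mapsto h\circ q$ extends to an isomorphism
$C^*_r(G)\cong C^*_r(L)^\Lambda$.
\end{lemma}

\begin{proof}
By freeness, $q$ is a finite covering which maps each source fibre $L_z$
bijectively onto $G_{q(z)}$. Hence $h\mapsto h\circ q$ is a *-isomorphism
$C_c(G)\to C_c(L)^\Lambda$, and it identifies the regular representations at
$q(z)$ and at $z$. So it is isometric. Averaging over $\Lambda$ shows that
$C_c(L)^\Lambda$ is dense in $C^*_r(L)^\Lambda$.
\end{proof}

\subsection{From correspondences to $K$-theory}

We need the basic theory of Cuntz--Pimsner algebras in the following form.

\begin{theorem}[{\cite{Pi}; \cite[Theorem~6.4, Corollary~7.4, Theorem~8.6,
Proposition~8.8]{Ka1}}]\label{thm:pimsner}
Let $P$ be a separable C*-algebra generated by a commutative C*-subalgebra $D$
and a closed $D$-subbimodule $\cE$ with
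$\cE^*\cE\subseteq D\subseteq\overline{\mathrm{span}}\,\cE\cE^*$. Suppose that
$P$ has a circle action in which $z\in\Tz$ fixes $D$ pointwise and multiplies
$\cE$ by $z$. Then $P$ is the Cuntz--Pimsner algebra of the
$D$-correspondence $\cE$. It is nuclear and satisfies the UCT, and for $j=0,1$
the sequence
\[
K_j(D)\xrightarrow{1-[\cE]}K_j(D)\longrightarrow K_j(P)\longrightarrow
K_{1-j}(D)\xrightarrow{1-[\cE]}K_{1-j}(D)
\]
is exact, where the second map is induced by the inclusion.
\end{theorem}

\subsection{Rokhlin actions and their duals}

Let $A$ and $B$ be unital and separable, and put
$B_\infty=\ell^\infty(\Nz,B)/c_0(\Nz,B)$. An action $\gamma:\Lambda\acts B$ of
a finite group is a \emph{Rokhlin action} if $B_\infty\cap B'$ contains
projections $(e_\lambda)_{\lambda\in\Lambda}$ with sum $1$ and
$\gamma_\mu(e_\lambda)=e_{\mu\lambda}$. An action $\alpha:\Gamma\acts A$ of a
finite abelian group is \emph{approximately representable} if it is
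implemented by a unitary representation of $\Gamma$ in $(A^\alpha)_\infty$. An
action is \emph{outer} if no non-trivial group element acts by an inner
automorphism. We use the following results.
\begin{itemize}
\item[(R1)] The dual of an approximately representable action is a Rokhlin
action \cite[Lemma~3.8]{Iz1}.
\item[(R2)] If $\gamma,\beta:\Lambda\acts B$ are Rokhlin actions and
$\gamma_\lambda$ is approximately unitarily equivalent to $\beta_\lambda$ for
each $\lambda$, then $\gamma$ and $\beta$ are conjugate by an approximately
inner automorphism \cite[Theorem~3.5]{Iz1}.
\item[(R3)] Between unital Kirchberg algebras, every $KK$-equivalence
preserving $[1]$ is the class of an isomorphism, and unital *-homomorphisms
with the same $KK$-class are approximately unitarily equivalent
\cite{Kir,Ph}.
\item[(R4)] The crossed product of a unital Kirchberg algebra by an outer
action of a finite group is again a unital Kirchberg algebra
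\cite[Theorem~3.1]{Kis}, \cite[Theorem~3]{J}.
\item[(R5)] If an action of a finite group on a separable nuclear C*-algebra
preserves a Cartan subalgebra, then the crossed product satisfies the UCT
\cite[Proposition~3.4]{BL1}.
\end{itemize}

\begin{lemma}\label{lem:class}
Let $\gamma:\Lambda\acts B$ and $\beta:\Lambda\acts\tilde B$ be Rokhlin
actions of a group of order $n$ on unital UCT Kirchberg algebras with uniquely
$n$-divisible $K$-groups. Then every equivariant graded isomorphism
$\phi:K_*(B)\to K_*(\tilde B)$ with $\phi[1]=[1]$ is induced by an equivariant
isomorphism $B\to\tilde B$.
\end{lemma}

\begin{proof}
By the UCT, $KK(B,\tilde B)$ is uniquely $n$-divisible and contains a lift
$\kappa_0$ of $\phi$. The average
\[
\kappa=\frac1n\sum_{\lambda\in\Lambda}
[\beta_\lambda]\circ\kappa_0\circ[\gamma_\lambda^{-1}]
\]
also lifts $\phi$, so it is invertible \cite[Proposition~7.3]{RS}. It
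satisfies $[\beta_\lambda]\circ\kappa=\kappa\circ[\gamma_\lambda]$. By (R3),
$\kappa=[\theta]$ for an isomorphism $\theta$, and
$\theta\gamma_\lambda\theta^{-1}$ is approximately unitarily equivalent to
$\beta_\lambda$. By (R2), composing $\theta$ with an approximately inner
automorphism makes it equivariant. This does not change $K_*(\theta)$.
\end{proof}

\section{Pairs of matrices and Cartan pairs}\label{sec:matrices}

Let $V$ be a countable set, and let $\Zz^{(V)}$ be the free abelian group with
basis $(\delta_v)_{v\in V}$. All matrices have finitely many non-zero entries
in each row. They act on row vectors, so that $\delta_va=\sum_wa_{vw}\delta_w$.

\begin{definition}
A pair $(a,b)$ of $V\times V$ matrices over $\Nz$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $a_{vw}>0$ if and only if $b_{vw}>0$;
\item[(A2)] $a$ is irreducible;
\item[(A3)] $a_{vv}\ge2$ for every $v$, and $a_{vv}>b_{vv}$ for some $v$.
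\end{itemize}
\end{definition}

Fix an admissible pair. Consider the graph with vertex set $V$ whose edges
from $v$ to $w$ are the triples $e=(v,w,k)$ with $0\le k<a_{vw}$. For such an
edge, write $a(e)=a_{vw}$ and $b(e)=b_{vw}$. Paths are read from left to
right, and vertices count as paths of length zero. Let $X$ be the space of
infinite paths, and let $X_\mu$ be the cylinder of those beginning with the
finite path $\mu$. Two cylinders are nested or disjoint. Every vertex emits at
least two edges, so each $X_\mu$ is a Cantor set, and $X_\mu$ determines
$\mu$.

For $m\in\Zz$ and $e=(v,w,k)$, divide with remainder:
\begin{equation}\label{eq:carry}
k+m\,b(e)=k'+q\,a(e),\qquad 0\le k'<a(e).
\end{equation}
Put $m\cdot e=(v,w,k')$ and $m|_e=q$. Then $(m+m')\cdot e=m\cdot(m'\cdot e)$
and $(m+m')|_e=m|_{m'\cdot e}+m'|_e$. Hence the recursion
\[
m\cdot(ex)=(m\cdot e)(m|_e\cdot x)
\]
defines an action of $\Zz$ on finite paths and on $X$, which preserves the
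sequence of vertices along a path. Iterating, we get for each finite path
$\kappa$ an integer $m|_\kappa$ with
$m\cdot(\kappa x)=(m\cdot\kappa)(m|_\kappa\cdot x)$.

For $m\in\Zz$ and finite paths $\mu,\nu$ ending at the same vertex, define the
homeomorphism
\[
\tau(\mu,m,\nu):X_\nu\to X_\mu,\qquad \nu x\mapsto\mu(m\cdot x).
\]
Its inverse is $\tau(\nu,-m,\mu)$, and
\begin{align*}
\tau(\mu,m,\nu)|_{X_{\nu\kappa}}
&=\tau(\mu(m\cdot\kappa),m|_\kappa,\nu\kappa),\\
\tau(\mu,m,\nu)\,\tau(\nu,m',\nu')&=\tau(\mu,m+m',\nu').
\end{align*}
By restricting one factor, we see that every non-empty composite of two such
maps is again of this form, and that the degrees $|\mu|-|\nu|$ add.

\begin{lemma}\label{lem:rigid}
If $\tau(\mu,m,\nu)$ is the identity on a non-empty open set, then $\mu=\nu$
and $m=0$.
\end{lemma}

\begin{proof}
The map is the identity on some cylinder $X_{\nu\kappa}$, which it sends onto
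$X_{\mu(m\cdot\kappa)}$. So $\nu\kappa=\mu(m\cdot\kappa)$, and comparing
lengths gives $\mu=\nu$. It follows that $m$ fixes every finite path
$e_1\cdots e_l$ extending $\kappa$. For such a path, \eqref{eq:carry} gives
\[
m\prod_{i=1}^l\frac{b(e_i)}{a(e_i)}=m|_{e_1\cdots e_l}\in\Zz .
\]
By (A2) and (A3), we can extend $\kappa$ to a vertex $v$ with $b_{vv}<a_{vv}$,
and then repeat a loop at $v$ as often as we like. The product then tends to
$0$, and it is never $0$ by (A1). Hence $m=0$.
\end{proof}

Let $H$ be the groupoid of germs of the maps $\tau(\mu,m,\nu)$. The sets
$W(\mu,m,\nu)$ of all germs of $\tau(\mu,m,\nu)$ are compact open bisections,
and they form a countable basis of $H$. Put $p_v=1_{X_v}$. A permutation of
$V$ preserving $a$ and $b$ acts on edges through their first two coordinates,
and hence acts on $H$.

\begin{proposition}\label{prop:H}
The groupoid $H$ is Hausdorff, ample and topologically principal, and
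$C^*_r(H)$ is a UCT Kirchberg algebra. If $1-a$ and $1-b$ are injective on
$\Zz^{(V)}$, then there are isomorphisms
\[
\coker(1-a)\cong K_0(C^*_r(H)),\qquad \coker(1-b)\cong K_1(C^*_r(H)).
\]
The first sends $[\delta_v]$ to $[p_v]$, and both are equivariant for all
permutations of $V$ preserving $a$ and $b$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rigid}, each $W(\mu,m,\nu)$ is contained in the unit space
$X$ or disjoint from it. So $X$ is closed, and $H$ is Hausdorff. In the second
case, the fixed points of $\tau(\mu,m,\nu)$ form a closed nowhere dense set,
again by the lemma. Baire's theorem shows that $H$ is topologically principal.
By (A2), any infinite path can be moved into any cylinder by prefixing a
finite path, so $H$ is minimal. If $e$ is a loop at the end of $\mu$, then
$\tau(\mu e,0,\mu)$ maps $X_\mu$ onto a proper subset of itself. By (G2),
$C^*_r(H)$ is simple and purely infinite.

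For $v\in V$ and an edge $e$ from $v$ to $w$, put $u_v=1_{W(v,1,v)}$ and
$S_e=1_{W(e,0,w)}$. Then $u_v$ is a unitary in the corner defined by $p_v$,
and
\begin{equation}\label{eq:rel}
S_e^*S_{e'}=\delta_{e,e'}\,p_w,\qquad
p_v=\sum_{e\text{ from }v}S_eS_e^*,\qquad
u_v^mS_e=S_{m\cdot e}\,u_w^{m|_e}.
\end{equation}
Each $1_{W(\mu,m,\nu)}$ is a product of these elements and their adjoints. As
the sets $W(\mu,m,\nu)$ cover $H$ and include all cylinders, the $u_v$ and
$S_e$ generate $C^*_r(H)$. By Lemma~\ref{lem:rigid}, the expectation onto
$C_0(X)$ annihilates $u_v^m$ for $m\ne0$, so $u_v$ has full spectrum. Thus the
$u_v$ generate a subalgebra $D\cong\bigoplus_{v\in V}C(\Tz)$.

Let $\cE$ be the closed span of the sets $S_eD$. By \eqref{eq:rel}, $\cE$ is a
$D$-bimodule with
$\cE^*\cE\subseteq D\subseteq\overline{\mathrm{span}}\,\cE\cE^*$. By
Lemma~\ref{lem:rigid}, the degree $|\mu|-|\nu|$ depends only on the germ. It
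is therefore a continuous homomorphism $H\to\Zz$, and it defines the circle
action required in Theorem~\ref{thm:pimsner}. So $C^*_r(H)$ is nuclear and
satisfies the UCT.

Identify $K_0(D)$ and $K_1(D)$ with $\Zz^{(V)}$ using the bases $[p_v]$ and
$[u_v]$. As a right module, $p_v\cE=\bigoplus_w(p_wD)^{a_{vw}}$, so $[\cE]$
acts on $K_0(D)$ by $a$. On the summand belonging to $w$, the unitary $u_v$
acts as the $b_{vw}$-th power of the operator
\[
S_{(v,w,0)}\mapsto S_{(v,w,1)}\mapsto\dots\mapsto S_{(v,w,a_{vw}-1)}
\mapsto S_{(v,w,0)}u_w .
\]
This operator is a permutation matrix times $\mathrm{diag}(1,\dots,1,u_w)$, so
its class is $[u_w]$. Hence $[\cE]$ acts on $K_1(D)$ by $b$. If $1-a$ and
$1-b$ are injective, Theorem~\ref{thm:pimsner} shows that the inclusion
$D\subseteq C^*_r(H)$ induces the stated isomorphisms. They are equivariant
because the inclusion is.
\end{proof}

\begin{proposition}\label{prop:matrices}
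Let $\Lambda$ be a group of order $n$ and put $R=\Zz[\frac1n]$. Let $M_0$ and
$M_1$ be countable $R\Lambda$-modules, and let $x\in M_0$. Then there is a
$\Lambda$-invariant admissible pair $(a,b)$ on a free $\Lambda$-set $V$ such
that $1-a$ and $1-b$ are injective and
\[
\coker(1-a)\otimes R\cong M_0,\qquad\coker(1-b)\otimes R\cong M_1
\]
as $R\Lambda$-modules, with $x$ corresponding to $[\delta_{v_0}]\otimes1$ for
some $v_0\in V$.
\end{proposition}

\begin{proof}
Let $I=\Lambda\times\Nz$, and let $F=R^{(I)}$ be the free $R\Lambda$-module of
countably infinite rank. For $j=0,1$ choose a surjection $F\to M_j$, taking
some basis vector to $x$ if $j=0$. Its kernel $N$ is free over the principal
ideal domain $R$, so $R\Lambda\otimes_RN$ is free over $R\Lambda$. The
multiplication map $R\Lambda\otimes_RN\to N$ is split by
$y\mapsto\frac1n\sum_\lambda\lambda\otimes\lambda^{-1}y$. Hence
$N\oplus N'\cong F$ for some module $N'$, and Eilenberg's swindle gives
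\[
N\oplus F\cong N\oplus(N'\oplus N)\oplus(N'\oplus N)\oplus\cdots\cong F.
\]
Extend the surjection by zero to $F\oplus F$, and identify $F\oplus F$ with
$F$ by relabelling the basis. The new kernel is $N\oplus F$, so we obtain
exact sequences of $R\Lambda$-modules
\[
0\to F\xrightarrow{T_j}F\to M_j\to0,
\]
in which $x$ is still the image of a basis vector $\delta_{i_0}$. After
multiplying each $\Lambda$-orbit of rows by a power of $n$, we may assume that
the $\Lambda$-invariant matrices $T_j$ have integer entries.

Let $J$ be the $I\times I$ matrix whose entry at $((\lambda,k),(\mu,l))$ is
$1$ if $|k-l|\le1$, and $0$ otherwise. Put $Y=J+2|T_0|+2|T_1|$, with absolute
values taken entrywise. On $V=I\times\{1,2\}$, define the $\Lambda$-invariant
matrices
\[
a=\begin{pmatrix}2&1\\T_0+2Y&1+2Y\end{pmatrix},\qquad
b=\begin{pmatrix}2&1\\T_1+Y&1+Y\end{pmatrix}.
\]
Both $T_0+2Y$ and $T_1+Y$ are non-negative and have the same support as $Y$.
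Moreover, $Y$ is irreducible and has positive diagonal entries. This gives
(A1)--(A3).

For $\xi,\eta\in\Zz^{(I)}$ we have
\[
(\xi,\eta)(a-1)=(\xi+2\eta Y+\eta T_0,\ \xi+2\eta Y).
\]
So the image of $a-1$ consists of the pairs whose difference lies in
$\Zz^{(I)}T_0$, and $a-1$ is injective because $T_0$ is. Taking the difference
of the two coordinates is therefore an equivariant isomorphism
$\coker(1-a)\cong\Zz^{(I)}/\Zz^{(I)}T_0$. After tensoring with $R$, the right
side becomes $M_0$, and $v_0=(i_0,1)$ is as required. The same argument, with
$T_1$ and $Y$ in place of $T_0$ and $2Y$, applies to $b$.
\end{proof}

\section{Invariant Cartan subalgebras and crossed products}\label{sec:inv}

\begin{theorem}\label{thm:model}
Let $\gamma:\Lambda\acts B$ be a Rokhlin action of a group of order $n$ on a
unital UCT Kirchberg algebra with uniquely $n$-divisible $K$-groups. Let
$x\in K_0(B)$ satisfy $\sum_\lambda(\gamma_\lambda)_*(x)=[1]$. Then there are
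a topologically principal ample groupoid $L$ with Cantor unit space $Z$, an
action $\Lambda\acts L$, and an equivariant identification $B=C^*_r(L)$, such
that
\begin{itemize}
\item[(a)] $Z=\bigsqcup_{\lambda\in\Lambda}\lambda U$ for a clopen set $U$
with $[1_U]=x$;
\item[(b)] there are continuous equivariant maps $f_k:Z\to\Lambda$ such that,
on each compact subset of $L$, we have $f_k\circ r=f_k\circ s$ for all large
$k$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:matrices} to $M_j=K_j(B)$ and $x$, and let $H$ be
the groupoid of the resulting pair. The set
$X'=\bigsqcup_\lambda X_{\lambda v_0}$ is compact, open and
$\Lambda$-invariant.

Let $Q=\bigcup_kQ_k$ be the tail equivalence relation on $\Lambda^{\Nz}$.
Here $Q_k$ is the compact open subgroupoid of pairs of sequences which agree
from the $k$-th coordinate onwards, and $C^*_r(Q)=M_{n^\infty}$. Let $\Lambda$
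act on $Q$ by left translation in every coordinate. Put
\[
L=H|_{X'}\times Q,\qquad Z=X'\times\Lambda^{\Nz},\qquad
U=X_{v_0}\times\Lambda^{\Nz},
\]
with the diagonal action, and let $f_k$ be the $k$-th coordinate of the factor
$\Lambda^{\Nz}$. The groupoid $L$ is ample and topologically principal, and
$Z$ is a Cantor set. Every compact subset of $Q$ lies in some $Q_k$, which
gives (b). By (b), the projections $1_{f_k^{-1}(\lambda)}$ commute with any
given element of $C_c(L)$ once $k$ is large. They sum to $1$ and are
translated by $\Lambda$, so $\Lambda\acts C^*_r(L)$ is a Rokhlin action.

Let $P=C^*_r(H|_{X'})$, a full corner of $C^*_r(H)$. By
Proposition~\ref{prop:H}, $C^*_r(L)=P\otimes M_{n^\infty}$ is a unital UCT
Kirchberg algebra. The inclusions $P\to C^*_r(H)$ and $P\to P\otimes M_{n^\infty}$
are equivariant. They therefore give equivariant isomorphisms
\[
K_*(C^*_r(L))\cong K_*(C^*_r(H))\otimes\Zz[\tfrac1n]\cong K_*(B).
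\]
The composite sends $[1_U]$ to $x$, and hence sends
$[1]=\sum_\lambda[1_{\lambda U}]$ to $[1]$. By Lemma~\ref{lem:class}, it is
induced by an equivariant isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rokhlin}]
Apply Theorem~\ref{thm:model} with $x=\frac1n[1]$. Let $\cS$ consist of the
characteristic functions of all compact open bisections of $L$. It is
$\gamma$-invariant, and the remaining claims follow from (G1) and from
Lemma~\ref{lem:tight} with trivial $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (ii) holds, then the Cartan subalgebra $C^*(E)$ lies in $A^\alpha$, which
gives (iii). That (iii) implies (i) is (R5).

Assume (i). Put $B=A\rtimes_\alpha\Gamma$, with canonical unitaries $t_g$, and
let $\Lambda=\hat\Gamma$. The dual action $\gamma$ is given by
$\gamma_\chi(ht_g)=\langle\chi,g\rangle ht_g$ for $h\in A$. Thus
\[
A=B^\gamma,\qquad\alpha_g=\Ad(t_g)|_A .
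\]
By (R4) and (R1), $B$ is a unital UCT Kirchberg algebra and $\gamma$ is a
Rokhlin action. The projection $e_\alpha=\frac1n\sum_gt_g$ satisfies
\begin{equation}\label{eq:fourier}
t_g=\sum_{\chi\in\Lambda}\overline{\langle\chi,g\rangle}\,
\gamma_\chi(e_\alpha)\qquad(g\in\Gamma).
\end{equation}
In particular, the translates of $e_\alpha$ sum to $1$. So we may apply
Theorem~\ref{thm:model} with $x=[e_\alpha]$ and write $B=C^*_r(L)$.

\emph{We may assume that $e_\alpha=1_U$.} These are non-zero projections with
the same $K_0$-class in a purely infinite simple C*-algebra. By
\cite[\S1]{Cu}, there is $y\in B$ with $y^*y=e_\alpha$ and $yy^*=1_U$. The
translates of either projection form a partition of unity. So
$u=\sum_\chi\gamma_\chi(y)$ is a $\gamma$-invariant unitary with
$ue_\alpha u^*=1_U$. We compose the identification $B=C^*_r(L)$ with the
equivariant automorphism $\Ad u$.

\emph{The groupoid.} Let $q:L\to G=L/\Lambda$ be the quotient map. By
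Lemma~\ref{lem:quotient}, $A=C^*_r(G)$, and $G^{(0)}\cong U$ is a Cantor set.
An isotropy element of $G$ at $q(z)$ has the form $q(l)$, where $s(l)=z$ and
$r(l)=\chi z$ for some $\chi\in\Lambda$. For large $k$, property (b) gives
$f_k(z)=f_k(\chi z)=\chi f_k(z)$. So $\chi=1$, and $l$ is an isotropy element
of $L$. Hence $G$ is topologically principal, and $C=C(G^{(0)})=C(Z)^\Lambda$
is a Cartan subalgebra of $A$ by (G1).

\emph{The inverse semigroup.} Let $f:Z\to\Lambda$ be the equivariant map which
equals $\chi$ on $\chi U$. By \eqref{eq:fourier}, $t_g$ is the function
$\langle f^{-1},g\rangle\in C(Z)$, where $f^{-1}$ is the pointwise inverse.
The continuous homomorphism $L\to\Lambda$, $l\mapsto f(r(l))^{-1}f(s(l))$, is
$\Lambda$-invariant. It therefore descends to $c:G\to\Lambda$, and conjugation
by $t_g$ becomes
\begin{equation}\label{eq:cocycle}
\alpha_g(h)=\langle c(\cdot),g\rangle\,h\qquad(h\in C_c(G)),
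\end{equation}
with the pointwise product on the right. Let $\cS$ be the inverse semigroup
which Lemma~\ref{lem:tight} associates with $G$ and $c$. Then
$C^*_{tight}(\cS)\cong A$ and $C^*(E)=C$, and (1) follows from
\eqref{eq:cocycle}.

Also by \eqref{eq:cocycle}, $C\subseteq A^\alpha$. So $C$ is maximal abelian
in $A^\alpha$, and the expectation $A\to C$ restricts to a faithful one on
$A^\alpha$. Averaging over $\Gamma$ sends each element of $\cS$ to itself or
to $0$. Hence the normalisers in $\cS\cap A^\alpha$ span a dense subspace of
$A^\alpha$. This proves (2).

Finally, $f$ and $f_k$ are both equivariant, so $f^{-1}f_k$ is invariant. Thus
\[
w_k(g)=\langle f^{-1}f_k,g\rangle=t_g\,\langle f_k,g\rangle
\]
defines a unitary representation of $\Gamma$ in $C$. By (b), the function
$\langle f_k,g\rangle$ commutes with a given $h\in C_c(L)^\Lambda$ for all
large $k$. For those $k$ we have $w_k(g)hw_k(g)^*=t_ght_g^*=\alpha_g(h)$.
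Since $C_c(L)^\Lambda$ is dense in $A$, this proves (3).
\end{proof}

We close with the application to the UCT problem, deduced as in \cite{BL2}. An
action $\alpha$ of a finite abelian group on a unital C*-algebra $A$ is
\emph{strongly approximately inner} if each $\alpha_g$ is a pointwise limit of
conjugations by unitaries in $A^\alpha$.

\begin{corollary}[{\cite[Theorem~1.4]{BL2}}]\label{cor:uct}
The following are equivalent.
\begin{itemize}
\item[(i)] All separable nuclear C*-algebras satisfy the UCT.
\item[(ii)] For each prime $p$, all outer strongly approximately inner actions
$\Zz_p\acts\cO_2$ satisfy condition \textup{(ii)} of Theorem~\ref{thm:main}.
\item[(iii)] For $p=2$ and $p=3$, all such actions preserve a Cartan
subalgebra.
\end{itemize}
\end{corollary}

\begin{proof}
An action as in (ii) is approximately representable, and its crossed product
has uniquely $p$-divisible $K$-groups \cite[Theorem~4.6 and Lemma~4.4]{Iz1}.
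So (i) implies (ii) by Theorem~\ref{thm:main}. Clearly (ii) implies (iii).

Assume (iii), and let $N$ be separable and nuclear. Up to $KK$-equivalence,
$N$ is a unital Kirchberg algebra, and then $N\otimes\cO_2\cong\cO_2$
\cite{Kir}. For $p\in\{2,3\}$, there is an outer approximately representable
action $\rho:\Zz_p\acts\cO_2$ whose crossed product is $KK$-equivalent to
$M_{p^\infty}^{\oplus(p-1)}$ \cite[Proposition~4.14]{BS}. The action
$\id_N\otimes\rho$ is outer and strongly approximately inner, and its crossed
product is $KK$-equivalent to $(N\otimes M_{p^\infty})^{\oplus(p-1)}$. By
(iii) and (R5), this algebra satisfies the UCT, and so does its summand
$N\otimes M_{p^\infty}$. By \cite[Proposition~4.16]{BS}, the UCT holds for all
separable nuclear C*-algebras once it holds for their tensor products with
$M_{2^\infty}$ and with $M_{3^\infty}$. This gives (i).
\end{proof}

\begin{thebibliography}{99}

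\bibitem{AD} C.~Anantharaman-Delaroche, \emph{Purely infinite C*-algebras
arising from dynamical systems}, Bull. Soc. Math. France \textbf{125} (1997),
199--225.

\bibitem{BL1} S.~Barlak and X.~Li, \emph{Cartan subalgebras and the UCT
problem}, Adv. Math. \textbf{316} (2017), 748--769.

\bibitem{BL2} S.~Barlak and X.~Li, \emph{Cartan subalgebras and the UCT
problem, II}, Math. Ann. \textbf{378} (2020), 255--287; arXiv:1704.04939.

\bibitem{BS} S.~Barlak and G.~Szab\'o, \emph{Rokhlin actions of finite groups
on UHF-absorbing C*-algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017),
833--859.

\bibitem{BO} N.~P.~Brown and N.~Ozawa, \emph{C*-algebras and
finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc.,
2008.

\bibitem{Cu} J.~Cuntz, \emph{$K$-theory for certain C*-algebras}, Ann. of
Math. \textbf{113} (1981), 181--197.

\bibitem{Ex1} R.~Exel, \emph{Inverse semigroups and combinatorial
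C*-algebras}, Bull. Braz. Math. Soc. \textbf{39} (2008), 191--313.

\bibitem{Ex2} R.~Exel, \emph{Reconstructing a totally disconnected groupoid
from its ample semigroup}, Proc. Amer. Math. Soc. \textbf{138} (2010),
2991--3001.

\bibitem{EP} R.~Exel and E.~Pardo, \emph{Self-similar graphs, a unified
treatment of Katsura and Nekrashevych C*-algebras}, Adv. Math. \textbf{306}
(2017), 1046--1129.

\bibitem{EPS} R.~Exel, E.~Pardo and C.~Starling, \emph{C*-algebras of
self-similar graphs over arbitrary graphs}, arXiv:1807.01686.

\bibitem{Iz1} M.~Izumi, \emph{Finite group actions on C*-algebras with the
Rohlin property, I}, Duke Math. J. \textbf{122} (2004), 233--280.

\bibitem{Iz2} M.~Izumi, \emph{Finite group actions on C*-algebras with the
Rohlin property, II}, Adv. Math. \textbf{184} (2004), 119--160.

\bibitem{J} J.~A.~Jeong, \emph{Purely infinite simple C*-crossed products},
Proc. Amer. Math. Soc. \textbf{123} (1995), 3075--3078.

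\bibitem{Ka1} T.~Katsura, \emph{On C*-algebras associated with
C*-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Ka2} T.~Katsura, \emph{Permutation presentations of modules over
finite groups}, J. Algebra \textbf{319} (2008), 3653--3665.

\bibitem{Ka3} T.~Katsura, \emph{A construction of actions on Kirchberg
algebras which induce given actions on their $K$-groups}, J. Reine Angew.
Math. \textbf{617} (2008), 27--65.

\bibitem{Kir} E.~Kirchberg, \emph{The classification of purely infinite
C*-algebras using Kasparov's theory}, preprint, 1994.

\bibitem{Kis} A.~Kishimoto, \emph{Outer automorphisms and reduced crossed
products of simple C*-algebras}, Comm. Math. Phys. \textbf{81} (1981),
429--435.

\bibitem{Li} X.~Li, \emph{Every classifiable simple C*-algebra has a Cartan
subalgebra}, Invent. Math. \textbf{219} (2020), 653--699.

\bibitem{Ph} N.~C.~Phillips, \emph{A classification theorem for nuclear purely
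infinite simple C*-algebras}, Doc. Math. \textbf{5} (2000), 49--114.

\bibitem{PV} N.~C.~Phillips and M.~G.~Viola, \emph{The $K$-theory of a simple
separable exact C*-algebra not isomorphic to its opposite algebra},
arXiv:1309.4142.

\bibitem{Pi} M.~Pimsner, \emph{A class of C*-algebras generalizing both
Cuntz--Krieger algebras and crossed products by $\Zz$}, Fields Inst. Commun.
\textbf{12} (1997), 189--212.

\bibitem{Re1} J.~Renault, \emph{A groupoid approach to C*-algebras}, Lecture
Notes in Math. 793, Springer, 1980.

\bibitem{Re2} J.~Renault, \emph{Cartan subalgebras in C*-algebras}, Irish
Math. Soc. Bull. \textbf{61} (2008), 29--63.

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the
universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke
Math. J. \textbf{55} (1987), 431--474.

\bibitem{Sp1} J.~Spielberg, \emph{Graph-based models for Kirchberg algebras},
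J. Operator Theory \textbf{57} (2007), 347--374.

\bibitem{Sp2} J.~Spielberg, \emph{Non-cyclotomic presentations of modules and
prime-order automorphisms of Kirchberg algebras}, J. Reine Angew. Math.
\textbf{613} (2007), 211--230.

\bibitem{Tu} J.-L.~Tu, \emph{La conjecture de Baum--Connes pour les
feuilletages moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

\end{thebibliography}

\end{document}
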